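# A short proof of density for the SO(3) TQFT representations of mapping class groups

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $r\ge5$ be prime. The $\mathrm{SO}(3)$ topological quantum field theory (TQFT) at an $r$th root of unity assigns to the closed oriented surface of genus $g$ a Hilbert space $V_g$, carrying a projective unitary action $\rho_g$ of the mapping class group $M_g$. Larsen and Wang [LW] proved that $\rho_g(M_g)$ is dense in the projective unitary group of $V_g$ for every $g\ge2$. We give a short proof of their theorem, which treats all $r$ and $g$ at once.

Funar [F] had shown that the image is infinite, and Freedman, Larsen and Wang [FLW] had proved density for $r=5$. The argument of [LW] starts from Roberts's irreducibility theorem [R]. It proves tensor-indecomposability using the characters and subgroups of $\mathrm{SL}_2(\mathbb F_r)$, and deduces that the identity component of the closure is simple. It then identifies this group through the classification of simple Lie groups, dimension formulas and tables.

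Recently Detcherry, Godfard and Santharoubane [DGS] found an independent proof. It extends to punctured surfaces, which we do not consider. They too establish tensor-indecomposability and simplicity. They then apply Howe's classification of weight-multiplicity-free representations and exclude the remaining candidates.

The proof below needs none of these steps. It studies a single vector, the vector $v\in V_g$ of a handlebody, and rests on two observations.

* The stabilizer of the line $\mathbb Cv$ acts irreducibly on $v^\perp$. This is seen by sliding one handle over another.
* A mapping class carries $v$ into a two-dimensional space attached to a four-holed sphere, on which the action is dense. This comes from a Gauss sum in genus one.

Averaging over the stabilizer then puts the projection onto $v$ in the complexified Lie algebra of the closure, and density follows by taking brackets.

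We assume the defining data of the theory (Lemma 1), elementary facts about compact Lie groups, and the fact that an infinite proper closed subgroup of $\mathrm{SO}(3)$ is conjugate to $\mathrm{SO}(2)$ or $\mathrm O(2)$. Everything else is proved here, including three lemmas that are not new. Lemma 4 is the $\mathrm{SO}(3)$ version of the genus zero case of a theorem of Kuperberg and Ming [KM]. Its proof is essentially theirs, and the use of distinct twist eigenvalues goes back to [R]. Lemma 5 is the known source of infinite image; see [F], which follows an argument of Jones, and also [M] and [FLW]. We prove it by exhibiting an element of infinite order, as Masbaum does in [M]. Lemma 6 is a standard property of the Weil representation [Ge], whose odd part is identified with $V_1$ in [LW]. Lie algebra arguments that enlarge a unitary group, like the end of the proof of Lemma 3, are familiar from work on braid groups [AA], [K]. What is added here is the use of the handlebody vector and its stabilizer to pass from these facts to density.

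In the last section we recover the application to $3$-manifold invariants given in [LW].

## §1. The SO(3)-TQFT

We use the unitary theory of [LW], with Kauffman variable $A=ie^{2\pi i/4r}$; see [T] and [BHMV] for its construction. Put $q=A^2=-e^{\pi i/r}$, a primitive $r$th root of unity, and
$$[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad [k]!=[1][2]\cdots[k].$$
Thus $[k]!\neq0$ for $0\le k<r$.

It is convenient to halve the usual even labels. Our label set is therefore
$$L=\{0,1,\dots,m\},\qquad m=\frac{r-3}2.$$
The label $a$ has quantum dimension $d_a=[2a+1]>0$ and twist $\theta_a=q^{2a(a+1)}$. The $\theta_a$ are distinct, since $a(a+1)-b(b+1)=(a-b)(a+b+1)$ and $r$ is prime.

A triple of labels is *admissible* if it satisfies the weak triangle inequalities and has sum at most $r-2$. The labels $c$ for which $(a,b,c)$ is admissible form an interval of integers,
$$I(a,b)=\{c:\ |a-b|\le c\le\min(a+b,\ r-2-a-b)\}.$$

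A compact oriented surface $\Sigma$ with labeled boundary has a finite-dimensional Hilbert space $V(\Sigma)$, with a projective unitary action of its mapping class group. For a sphere with holes labeled $b_1,\dots,b_n$ we write $V(b_1,\dots,b_n)$. We write $t_\gamma$ for a unitary operator representing the Dehn twist about a curve $\gamma$.

**Lemma 1.** *The theory has the following properties.*

1) *Disjoint union corresponds to tensor product. A hole labeled $0$ can be capped with a disk without changing the space or the action. The space $V(a,b,c)$ is a line if $(a,b,c)$ is admissible, and is zero otherwise.*

2) *(Gluing) Let $\Sigma_x$ be obtained by cutting $\Sigma$ along $\gamma$ and giving both new holes the label $x$. There is an orthogonal decomposition*
$$V(\Sigma)=\bigoplus_{x\in L}V(\Sigma_x),$$
*compatible with the projective action of mapping classes supported away from $\gamma$. With a suitable normalization and choice of handedness, $t_\gamma$ acts on $V(\Sigma_x)$ as $\theta_x$. Cuts along disjoint curves can be made in any order.*

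3) *(Torus) Cutting the torus along a nonseparating curve gives an orthonormal basis $(e_a)_{a\in L}$ of $V_1$. In this basis $\rho_1(M_1)$ is generated by the projective classes of*
$$S=\bigl([(2a+1)(2b+1)]\bigr)_{a,b\in L},\qquad T=\operatorname{diag}(\theta_a).$$

4) *(Recoupling) On a sphere with holes labeled $a,b,c,d$, let $\alpha$ and $\beta$ be curves meeting twice, with $\alpha$ enclosing the first two holes and $\beta$ the middle two. They give orthonormal bases $(u_x)$ and $(u'_y)$ of $V(a,b,c,d)$, indexed by $x\in I(a,b)\cap I(c,d)$ and $y\in I(b,c)\cap I(a,d)$. Set*
$$(p_1,p_2,p_3,p_4)=(a+b+x,\ c+d+x,\ b+c+y,\ a+d+y),$$
$$(n_1,n_2,n_3)=(a+b+c+d,\ a+c+x+y,\ b+d+x+y).$$
*Then $0\le n_j-p_i\le r-2$ for all $i,j$, and $\langle u_x,u'_y\rangle$ is a nonzero multiple of*
$$\sum_{\max p_i\le k\le\min n_j}\frac{(-1)^k\,[k+1]!}{\prod_i[k-p_i]!\ \prod_j[n_j-k]!}.\tag{1}$$
*If $a=b=c=d$, then $|\langle u_0,u'_0\rangle|=1/d_a$.*

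*Proof.* Parts 1)–3) belong to the construction of the theory [T], [BHMV]. In 4), the bounds on $n_j-p_i$ follow from admissibility. The basis vectors are multiples of labeled trees, and pairing the two trees gives a labeled tetrahedron. By [MV, Theorem 2] (see also [KL]), its value is (1) multiplied by $\prod_{i,j}[n_j-p_i]!\big/\prod_e[2e]!$, where $e$ runs over the six labels. This factor is nonzero.

For the last assertion, each of the two trees is a pair of arcs. Pairing either with itself gives two circles, of value $d_a^2$. Pairing one with the other gives a single circle, of value $d_a$. ∎

**Lemma 2.** *If $a<m$ and $b\ne0$ are labels, then $I(a,b)$ and $I(a+1,b)$ intersect.*

*Proof.* Both contain $a+1-b$ if $b\le a$, and both contain $b-a$ if $b>a$. ∎

## §2. Stabilizers and density

For vectors $x,y$ in a finite-dimensional Hilbert space $V$, let $xy^*$ denote the operator $z\mapsto\langle z,y\rangle x$.

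**Lemma 3.** *Let $G\subset\mathrm U(V)$ be a closed subgroup containing the unit scalars. Let $v$ be a unit vector, $K$ its stabilizer in $G$, and $P=vv^*$. Suppose that*

1) *every endomorphism of $V$ commuting with $K$ is a linear combination of $1$ and $P$;*

2) *$v$ lies in a two-dimensional subspace $W$ whose stabilizer in $G$ maps onto $\mathrm U(W)$.*

*Then $G=\mathrm U(V)$.*

*Proof.* Let $\mathfrak g\subset\operatorname{End}(V)$ be the complex span of the Lie algebra of $G$. It contains $1$, and it is closed under brackets, adjoints and conjugation by $G$.

Complete $v$ to an orthonormal basis $v,w$ of $W$. A surjection of compact Lie groups is surjective on Lie algebras. So by 2) there is an $E\in\mathfrak g$ which preserves $W$ and $W^\perp$ and satisfies $Ev=w$ and $Ew=0$. Then $E^*w=v$ and $E^*v=0$. The operator $[E^*,E]\in\mathfrak g$ therefore fixes $v$, and it has trace zero on $V$. Both properties pass to its average
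$$Z=\int_K k\,[E^*,E]\,k^{-1}\,dk\ \in\ \mathfrak g$$
with respect to normalized Haar measure. Hence $Z$ is not a scalar. It commutes with $K$, so 1) gives $P\in\mathfrak g$.

Now consider the $K$-invariant subspace
$$N=\{x\in v^\perp:\ xv^*\in\mathfrak g\}.$$
It is nonzero, because $[E,P]=wv^*$. Applying 1) to the orthogonal projection onto $N$, we find $N=v^\perp$. Thus, for all $x,y\in v^\perp$, the algebra $\mathfrak g$ contains
$$P,\qquad xv^*,\qquad vy^*=(yv^*)^*,\qquad xy^*=[xv^*,vy^*]+\langle x,y\rangle P.$$
These operators span $\operatorname{End}(V)$. Since $\mathrm U(V)$ is connected, $G=\mathrm U(V)$. ∎

## §3. Case g = 0

**Lemma 4.** *An endomorphism $X$ of $V(b_1,\dots,b_n)$ which commutes with all Dehn twists is a scalar.*

*Proof.* We use induction on $n$. We may assume that the space is nonzero and, after capping, that no $b_i$ is $0$. For $n\le3$ the space is a line.

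Let $n=4$, with the notation of Lemma 1, part 4). The operators $t_\alpha$ and $t_\beta$ have simple spectrum, so $X$ is diagonal in both bases $(u_x)$ and $(u'_y)$. Take the least index $x=\max(|a-b|,|c-d|)$. By symmetry we may suppose that $x=a-b$. For every $y$ we then have $n_3=p_4$, so the sum (1) has just the term $k=p_4$. This term is nonzero because $p_4\le r-2$. Thus the eigenvector $u_x$ of $X$ has a nonzero component along each of the eigenvectors $u'_y$, and $X$ is a scalar.

Let $n\ge5$. Choose disjoint curves $\delta$ and $\delta'$ enclosing the first two and the first three holes respectively. Each cuts the surface into two spheres with fewer than $n$ holes. The summands for either cut are the eigenspaces of the corresponding twist, so $X$ preserves them. Apply the induction hypothesis to both tensor factors of each summand. It shows that $X$ is a scalar $\lambda(x)$ where $\delta$ has label $x$, and a scalar $\mu(y)$ where $\delta'$ has label $y$.

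For a set $J$ of labels put $I(J,b)=\bigcup_{y\in J}I(y,b)$. By Lemma 2, this is an interval whenever $J$ is an interval and $b\neq0$. Repeated gluing therefore shows that
$$J=\{y:\ V(y,b_4,\dots,b_n)\ne0\}$$
is an interval. The labels that occur on $\delta$ form the interval $I(b_1,b_2)\cap I(J,b_3)$.

Suppose $x$ and $x+1$ both occur. The three intervals $I(x,b_3)$, $I(x+1,b_3)$ and $J$ meet pairwise, so they have a common point $y$. The summands on which $(\delta,\delta')$ has labels $(x,y)$ and $(x+1,y)$ are then both nonzero. Hence $\lambda(x)=\mu(y)=\lambda(x+1)$, and $\lambda$ is constant. ∎

**Lemma 5.** *The space $V(m,m,m,m)$ has dimension two, and $t_\alpha,t_\beta$ generate a dense subgroup of its projective unitary group.*

*Proof.* We have $I(m,m)=\{0,1\}$, which gives the dimension. Each twist has eigenvalues $1$ and $q^4$, the fixed vectors being $u_0$ and $u'_0$ respectively. Since $d_m=[r-2]=-(q+q^{-1})=2\cos(\pi/r)$, the number
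$$p=|\langle u_0,u_0'\rangle|^2=(q+q^{-1})^{-2}$$
lies strictly between $0$ and $1$. In $\mathrm{PU}(2)\cong\mathrm{SO}(3)$, the twists are thus rotations of odd order $r$ about different axes. No conjugate of $\mathrm O(2)$ contains both, so it suffices to show that they generate an infinite subgroup of $\mathrm{PU}(2)$.

The operator $t_\alpha t_\beta^{-1}$ has determinant $1$ and trace
$$2p+(q^4+q^{-4})(1-p)=2+(q^2-q^{-2})^2\left(1-\frac1{(q+q^{-1})^2}\right).\tag{2}$$
If it had finite projective order, its eigenvalues would be roots of unity. Every Galois conjugate of (2) would then have absolute value at most $2$.

Choose an integer $k$ with $r/6<k<r/3$. For $r=5$ take $k=1$; for larger $r$ the interval has length greater than $1$. The substitution $q\mapsto e^{2\pi ik/r}$ makes $0<|q+q^{-1}|<1$. Both factors of the product on the right of (2) are then negative, so this conjugate exceeds $2$. ∎

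## §4. Case g = 1

**Lemma 6.** *For each $a\in L$, some element of $M_1$ carries the line $\mathbb Ce_0$ to the line $\mathbb Ce_a$.*

*Proof.* Let $\zeta$ be the $r$th root of unity with $\zeta^2=q$. On the space with basis $(\delta_x)_{x\in\mathbb F_r}$, define invertible operators
$$F\delta_x=\sum_{y\in\mathbb F_r}\zeta^{2xy}\delta_y,\qquad Q\delta_x=\zeta^{x^2}\delta_x.$$
The residues $\pm(2a+1)$, $a\in L$, run once through $\mathbb F_r^\times$. We can therefore identify $V_1$ with the subspace of odd functions by $e_a\mapsto\delta_{2a+1}-\delta_{-2a-1}$. On this subspace $F=(q-q^{-1})S$ and $Q=\zeta T$. So every word in $F$ and $Q$ restricts to a multiple of the operator of a mapping class.

Let $c\in\mathbb F_r^\times$, and read exponents in $\mathbb F_r$. Completing the square, we find that the $(y,x)$ entry of $FQ^{1/c}F$ is
$$\sum_z\zeta^{z^2/c+2(x+y)z}=\kappa\,\zeta^{-c(x+y)^2},\qquad \kappa=\sum_z\zeta^{z^2/c}.$$
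Here $\kappa\ne0$ because the operator is invertible. The $(y,x)$ entry of $Q^cFQ^{1/c}FQ^c$ is then $\kappa\zeta^{-2cxy}$, and so
$$FQ^cFQ^{1/c}FQ^c\,\delta_x=r\kappa\,\delta_{cx}.$$
Now take $c=2a+1$. ∎

## §5. Case g ≥ 2

**Theorem 1** (Larsen–Wang). *For every prime $r\ge5$ and every $g\ge2$, the group $\rho_g(M_g)$ is dense in $\mathrm{PU}(V_g)=\mathrm{PSU}(\dim V_g)$.*

Let $G\subset\mathrm U(V_g)$ be the inverse image of the closure of $\rho_g(M_g)$. We verify the two hypotheses of Lemma 3.

Let $\Sigma$ be the closed surface of genus $g$. Choose $g$ disjoint one-holed tori in $\Sigma$, and a nonseparating curve $\gamma_i$ in the $i$th. The $\gamma_i$ form a *cut system* $\gamma$, that is, they cut $\Sigma$ into a sphere with $2g$ holes. Hence
$$V_g=\bigoplus_{\mathbf a\in L^g}W_{\mathbf a},\qquad W_{\mathbf a}=V(a_1,a_1,\dots,a_g,a_g).$$

If we cut instead along the boundaries of the tori, the summand with all labels $0$ is $V_1^{\otimes g}$. Mapping classes supported in the $i$th torus act on its $i$th factor, and they induce all of $\rho_1(M_1)$ there. The vector $e_{a_1}\otimes\dots\otimes e_{a_g}$ lies in $W_{\mathbf a}$, so no $W_{\mathbf a}$ is zero. The space $W_{\mathbf 0}$ is the line spanned by
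$$v=e_0\otimes\dots\otimes e_0.$$
Let $K$ be the stabilizer of $v$ in $G$.

**Step 1.** *An endomorphism $X$ of $V_g$ commuting with $K$ is a linear combination of $1$ and $vv^*$.*

*Proof.* The twist about any $\gamma_i$, or about any curve disjoint from $\gamma$, preserves the line $W_{\mathbf 0}$. A scalar multiple of it therefore lies in $K$, so it commutes with $X$. The $W_{\mathbf a}$ are the joint eigenspaces of the $t_{\gamma_i}$, so $X$ preserves them. By Lemma 4, $X$ acts on $W_{\mathbf a}$ as a scalar $\lambda(\mathbf a)$. We must show that $\lambda$ is constant on $L^g\setminus\{\mathbf 0\}$.

Fix $i\ne j$. In the cut surface, choose a curve $\gamma_i'$ which bounds a pair of pants together with one copy of $\gamma_i$ and one copy of $\gamma_j$. Replacing $\gamma_i$ by $\gamma'_i$ is a handle slide. It gives a second cut system $\gamma'$, whose summands we call $W'_{\mathbf b}$.

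Let $\mathbf a[y]$ denote $\mathbf a$ with its $i$th entry replaced by $y$. Cutting along all $g+1$ curves gives
$$W_{\mathbf a}\cap W'_{\mathbf a[y]}=V(a_i,a_j,y)\otimes V(a_i,a_j,y,\dots,a_k,a_k,\dots),$$
with one pair $a_k,a_k$ for each $k\neq i,j$. If the first factor is nonzero, so is the second, as one sees by enclosing each such pair in a curve labeled $0$. Therefore
$$W_{\mathbf a}\cap W'_{\mathbf a[y]}\neq0\quad\Longleftrightarrow\quad y\in I(a_i,a_j).\tag{3}$$
In particular, the lines $W'_{\mathbf 0}$ and $W_{\mathbf 0}$ coincide. The first paragraph thus applies to $\gamma'$ as well, and $X$ is a scalar on each $W'_{\mathbf b}$.

Suppose that $a_j\ne0$ and $a_i<m$. Lemma 2 provides a label $y\in I(a_i,a_j)\cap I(a_i+1,a_j)$. By (3), $W'_{\mathbf a[y]}$ has nonzero intersection with both $W_{\mathbf a}$ and $W_{\mathbf a[a_i+1]}$. Hence $\lambda(\mathbf a)=\lambda(\mathbf a[a_i+1])$.

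As $i$ and $j$ were arbitrary, any entry of $\mathbf a$ can be changed without affecting $\lambda$, provided some other entry is nonzero. Given $\mathbf a\ne\mathbf 0$, keep one nonzero entry and change all the others to $1$. Since $g\ge2$, the entry we kept can now be changed to $1$ too. So $\lambda(\mathbf a)=\lambda(1,\dots,1)$.

**Step 2.** *The vector $v$ lies in a two-dimensional subspace $W$ whose stabilizer in $G$ maps onto $\mathrm U(W)$.*

*Proof.* Capping the holes labeled $0$ identifies
$$Y=W_{(m,m,0,\dots,0)}$$
with $V(m,m,m,m)$. The curves $\alpha,\beta$ of Lemma 5 can be drawn away from the caps. They are then curves in $\Sigma$ disjoint from $\gamma$, so their twists preserve $Y$. By Lemma 5, these twists and the scalars generate a dense subgroup of $\mathrm U(Y)\cong\mathrm U(2)$. The stabilizer of $Y$ in $G$ is compact, so it maps onto $\mathrm U(Y)$.

Applying Lemma 6 in the first two tori, we obtain $h\in G$ with
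$$hv=e_m\otimes e_m\otimes e_0\otimes\dots\otimes e_0\in Y.$$
Take $W=h^{-1}Y$.

By Steps 1 and 2 and Lemma 3, $G=\mathrm U(V_g)$. This proves Theorem 1. ∎

## §6. An application

Let $\tau$ be the $\mathrm{SO}(3)$ invariant of closed oriented $3$-manifolds. We normalize it so that $\tau(S^1\times S^2)=1$ and $\tau(M\#M')=D\,\tau(M)\tau(M')$, where $D=\sqrt r/(2\sin\frac\pi r)>1$.

**Theorem 2** (Larsen–Wang). *As $M$ runs over closed connected oriented $3$-manifolds, the numbers $|\tau(M)|$ are dense in $[0,\infty)$.*

*Proof.* Let $H$ be the handlebody in which the $\gamma_i$ bound disks. Its vector in $V_g$ is a multiple of $v$. The double of $H$ is a connected sum of $g$ copies of $S^1\times S^2$, so this vector has squared norm $D^{g-1}$. Gluing two copies of $H$ by $f\in M_g$ thus gives a manifold $N_f$ with
$$|\tau(N_f)|=D^{g-1}\,|\langle\rho_g(f)v,v\rangle|.$$
For $g\ge2$, these numbers are dense in $[0,D^{g-1}]$ by Theorem 1. Now let $g\to\infty$. ∎

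*Remark.* Wong [Wo] deduced from the density theorem that the values $\tau(M)$ are dense in $\mathbb C$, as conjectured in [LW].

## References

[AA] D. Aharonov, I. Arad: The BQP-hardness of approximating the Jones polynomial. *New J. Phys.* **13** (2011), 035019.

[BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel: Topological quantum field theories derived from the Kauffman bracket. *Topology* **34** (1995), 883–927.

[DGS] R. Detcherry, P. Godfard, R. Santharoubane: On the density and surjectivity of SO(3)-Witten-Reshetikhin-Turaev quantum representations. arXiv:2607.09633.

[F] L. Funar: On the TQFT representations of the mapping class groups. *Pacific J. Math.* **188** (1999), 251–274.

[FLW] M. Freedman, M. Larsen, Z. Wang: The two-eigenvalue problem and density of Jones representation of braid groups. *Comm. Math. Phys.* **228** (2002), 177–199.

[Ge] P. Gérardin: Weil representations associated to finite fields. *J. Algebra* **46** (1977), 54–101.

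[K] G. Kuperberg: Denseness and Zariski denseness of Jones braid representations. *Geom. Topol.* **15** (2011), 11–39.

[KL] L. Kauffman, S. Lins: *Temperley-Lieb recoupling theory and invariants of 3-manifolds.* Ann. of Math. Studies 134, Princeton University Press, 1994.

[KM] G. Kuperberg, S. Ming: On TQFT representations of mapping class groups with boundary. arXiv:1809.06896.

[LW] M. Larsen, Z. Wang: Density of the SO(3) TQFT representation of mapping class groups. *Comm. Math. Phys.* **260** (2005), 641–658, arXiv:math/0408161.

[M] G. Masbaum: An element of infinite order in TQFT-representations of mapping class groups. *Contemp. Math.* **233** (1999), 137–139.

[MV] G. Masbaum, P. Vogel: 3-valent graphs and the Kauffman bracket. *Pacific J. Math.* **164** (1994), 361–381.

[R] J. Roberts: Irreducibility of some quantum representations of mapping class groups. *J. Knot Theory Ramifications* **10** (2001), 763–767.

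[T] V. Turaev: *Quantum invariants of knots and 3-manifolds.* de Gruyter Studies in Math. 18, 1994.

[Wo] H. Wong: SO(3) quantum invariants are dense. arXiv:0808.2463.
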